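\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\addtokomafont{sectioning}{\rmfamily}

\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\opp}{{\operatorname{op}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\EE}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Commuting projectors in Kitaev models with defects: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

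\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Koppen's theorem that the vertex and plaquette
operators commute in the Kitaev model whose defects and boundaries are
labeled by semisimple bicomodule algebras. Each vertex operator is a product
of projectors, one for every half-edge. Both the image and the kernel of such
a projector are described by the difference of two actions of the edge
algebra, and one computation at a corner of a plaquette shows that both are
preserved. No compatibility of separability idempotents with coactions is
needed. The proof applies to arbitrary cell decompositions, so that the
regularity hypothesis of the original theorem can be dropped.
\end{abstract}

\section{Introduction}

Kitaev's lattice model \cite{kitaev} associates to a finite group and a
surface with a cell decomposition a family of local projectors, whose common
image is a quantum code. The model is exactly solvable because these
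projectors commute. Buerschaper, Mombelli, Christandl and Aguado \cite{bmca}
carried the construction over to semisimple Hopf algebras.

Koppen \cite{koppen,thesis} has added boundaries, line defects and point
defects. In his model every plaquette has its own Hopf algebra, every edge
carries a bicomodule algebra, and every vertex carries a module over a
generalized Drinfeld double. Since the edge algebras have no Haar integrals,
he defines the vertex operators by symmetric separability idempotents. These
idempotents have since been used for boundaries of Hopf and weak Hopf quantum
double models \cite{jkt,jtkc}. A different model, for defects given by
twists, is due to Vo{\ss} \cite{voss}.

The main result of \cite{koppen}, Theorem~25 there, says that all vertex and
plaquette operators commute if the cell decomposition is \emph{regular},
meaning that neither it nor its dual has loops. Its proof has three main
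steps. The state space is made into a bimodule over a crossed product algebra
(Theorem~13). The separability idempotent of a comodule algebra is shown to
be coinvariant, by way of the colinearity of the regular trace form
(Proposition~19). Coinvariance is then applied, for a Hopf algebra and for
its dual, to show that two idempotents commute in the enveloping algebra of
the crossed product (Lemma~21).

In this paper we prove the theorem directly and without assuming regularity.
A shorter version of the computation behind the first step turns out to be
enough, and the other two steps disappear.

\medskip

The argument runs as follows. After recalling the labels in
Section~\ref{sec:labels}, we write each vertex operator in
Subsection~\ref{subsec:operators} as a product of projectors $A_h$, one for
each half-edge $h$. An element $k$ of the algebra at $h$ acts on the state
space in two ways, through the vertex and through the edge. Let $D_k$ be the
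difference. The image of $A_h$ is the common kernel of the $D_k$, and the
kernel of $A_h$ is the sum of their images. Hence an operator commutes with
$A_h$ as soon as the $D_k$ can be moved past it in both directions, a
condition in which the separability idempotent does not occur. This is the
content of Subsection~\ref{subsec:criterion}. In
Subsection~\ref{subsec:commute} we verify the condition at a single corner of
a plaquette and deduce the result, Theorem~\ref{thm:main}.

\medskip

The model is entirely Koppen's, and several of our tools are also known. The
splitting into invariants and commutators behind Lemma~\ref{lem:criterion}
belongs to the theory of strongly separable algebras of Kanzaki and Hattori
\cite{kanzaki,hattori}; see also \cite{aguiar}. The description of plaquette
operators by holonomies comes from Hopf algebra gauge theory
\cite{ags,meusburger}. The last step of our proof treats the boundary of a
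plaquette as a periodic chain with nearest-neighbor projectors. In this
respect it is close to Inamura's proof \cite[Section~4.3]{inamura} that the
Hamiltonian of a chain of copies of an $H$-comodule algebra has
$\operatorname{Rep}(H)$ symmetry. Our contribution is the observation that
the test on image and kernel reduces the whole theorem to one corner
computation. No result of \cite{koppen} is used.

\section{Algebraic labels for the cells of a surface}\label{sec:labels}

This section recalls the input data of \cite{koppen}. The field $\kk$ is
algebraically closed of characteristic zero, and all vector spaces are
finite-dimensional. We use Sweedler notation and omit summation signs.

Let $\Sigma$ be a compact oriented surface, decomposed into finitely many
vertices, oriented edges and plaquettes, such that $\partial\Sigma$ is a
union of vertices and edges and every vertex lies on an edge. Loops are
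allowed, and a plaquette may meet an edge or a vertex more than once.

\subsection{Hopf algebras for plaquettes and bicomodule algebras for edges}

Each plaquette $p$ is labeled by a semisimple Hopf algebra $H_p$. Each edge
$e$, with $p$ on its left and $p'$ on its right, is labeled by a semisimple
\emph{$H_p$-$H_{p'}$-bicomodule algebra} $K_e$. This is a semisimple algebra
with a bicomodule structure
\[
K_e\longrightarrow H_p\ot K_e\ot H_{p'},\qquad
k\longmapsto k_{(-1)}\ot k_{(0)}\ot k_{(1)},
\]
that is an algebra map. An edge in $\partial\Sigma$ has only one of the two
coactions. To treat all edges alike, we cap each boundary circle with a
plaquette labeled by $\kk$. In the definitions below this only adds tensor
factors $\kk$ and plaquette operators equal to the identity, so from now on
$\Sigma$ is closed.

We need the same facts about a semisimple Hopf algebra $H$ as the model
without defects does \cite{lr1,lr2,bmca}. The antipode satisfies $S^2=\id$,
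and consequently
\begin{equation}\label{eq:antipode}
S(a_{(1)})\,a_{(2)}=\eps(a)1=a_{(2)}\,S(a_{(1)})\qquad(a\in H).
\end{equation}
There is a unique $\lambda\in H^*$, the \emph{Haar integral}, with
$\lambda(1)=1$ and $f\lambda=\lambda f=f(1)\lambda$ for all $f\in H^*$. It
is an idempotent of $H^*$ and a trace on $H$, that is,
$\lambda(ab)=\lambda(ba)$.

A \emph{symmetric separability idempotent} of a semisimple algebra $K$ is an
element $q=q^1\ot q^2$ of $K\ot K$ with $q^1\ot q^2=q^2\ot q^1$ and
\begin{equation}\label{eq:q}
kq^1\ot q^2=q^1\ot q^2k,\qquad
q^1k\ot q^2=q^1\ot kq^2,\qquad
q^1q^2=q^2q^1=1
\end{equation}
for all $k\in K$. (By symmetry, the first two equations are equivalent.) It
exists and is unique, see \cite{aguiar}. Indeed, one can take the sum of the
elements $\frac1n\sum_{i,j}e_{ij}\ot e_{ji}$ over the matrix blocks
$M_n(\kk)$ of $K$, and for a second such element $t$ the equations
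\eqref{eq:q} give $t=q^1t^1\ot t^2q^2=q$.

\subsection{Half-edges, sides and sites}

Every edge has two ends, called \emph{half-edges}, and two \emph{sides}. A
corner of a plaquette is called a \emph{site}. We refer to sides and sites
together as \emph{letters}. Each letter $c$ belongs to exactly one plaquette,
whose Hopf algebra we also denote by $H_c$. Going counterclockwise around a
plaquette $p$, we read off a cyclic \emph{word} in which every letter of $p$
occurs exactly once.

Let $h$ be a half-edge of $e$ at the vertex $v$. Looking from $v$ along $h$,
we see a side $l$ and a site $s_l$ on the left, and a side $r$ and a site
$s_r$ on the right:
\begin{center}
\begin{tikzpicture}[>=stealth]
\draw (-2.4,0)--(2.4,0);
\draw[very thick] (0,0)--(0,2) node[above] {$h$};
\fill (0,0) circle (2.5pt) node[below=2pt] {$v$};
\node at (-0.3,1.4) {$l$};
\node at (0.3,1.4) {$r$};
\node at (-0.38,0.3) {$s_l$};
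\node at (0.38,0.3) {$s_r$};
\draw[->,dashed,rounded corners=8pt] (0.8,1.9)--(0.8,0.7)--(2.2,0.7);
\draw[->,dashed,rounded corners=8pt] (-2.2,0.7)--(-0.8,0.7)--(-0.8,1.9);
\end{tikzpicture}
\end{center}
The arrows show the direction of reading: $r$ comes immediately before $s_r$,
and $l$ comes immediately after $s_l$. We always have $l\neq r$, whereas
$s_l=s_r$ if $v$ is univalent.

If $e$ starts at $h$, let $K_h:=K_e$. If $e$ ends at $h$, let
$K_h:=K_e^\opp$, with the coaction
\begin{equation}\label{eq:reverse}
k\longmapsto S(k_{(1)})\ot k_{(0)}\ot S(k_{(-1)}).
\end{equation}
As $S$ reverses products and coproducts, $K_h$ is an $H_l$-$H_r$-bicomodule
algebra in both cases. Products and Sweedler indices of elements of $K_h$
will refer to this structure, so that edge orientations play no further role.

\subsection{Modules over vertex algebras for vertices}

Let $h$ be a half-edge and $s$ a site at the same vertex. We write
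\begin{equation}\label{eq:facing}
K_h\longrightarrow H_s\ot K_h\ot H_s,\qquad
k\longmapsto k_{[-1]}\ot k_{[0]}\ot k_{[1]}
\end{equation}
for the part of the coaction that faces $s$. This means that the left
coaction is the given one if $s=s_l$ and is trivial otherwise, and that the
right coaction is the given one if $s=s_r$ and is trivial otherwise.

\begin{definition}\label{def:vertex-algebra}
The \emph{vertex algebra} $C_v$ is generated by the two algebras
$\bigotimes_s H_s^*$ and $\bigotimes_h K_h$, where $s$ and $h$ range over the
sites and the half-edges at $v$, subject to the relations
\begin{equation}\label{eq:straightening}
k\cdot f=f\bigl(S(k_{[1]})\,?\,k_{[-1]}\bigr)\cdot k_{[0]}
\qquad(k\in K_h,\ f\in H_s^*).
\end{equation}
Here $f(a\,?\,b)$ is the functional $x\mapsto f(axb)$. Each vertex $v$ is
labeled by a left $C_v$-module $Z_v$.
\end{definition}

\section{Commutativity in the Kitaev model with defects}

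The \emph{state space} of the labeled surface is
\[
\HH:=\Bigl(\bigotimes_e K_e^*\Bigr)\ot\Bigl(\bigotimes_v Z_v\Bigr).
\]
We put $\EE:=\operatorname{End}_\kk(\HH)$. An operator on one tensor factor
is extended to $\HH$ by the identity on the others. For an algebra $H$, we
regard $\EE$ and $H$ as commuting subalgebras of $\EE\ot H$.

\subsection{Local operators on the state space}\label{subsec:operators}

Let $h$ be a half-edge of $e$ at $v$. For $k\in K_h$, let $L_k$ be the action
of $k$ on $Z_v$, and define $R_k$ on $K_e^*=K_h^*$ by
\[
(R_k\varphi)(x):=\varphi(kx)\qquad(x\in K_h).
\]
Thus $L_kL_{k'}=L_{kk'}$, $R_kR_{k'}=R_{k'k}$ and $L_kR_{k'}=R_{k'}L_k$.

Every letter $c$ gives a left action $\rho_c$ of $H_c^*$. For a site $s$ at
$v$, it is the action of $H_s^*$ on $Z_v$. For the two sides of $e$, it is
the action on $K_e^*$ given by
\begin{equation}\label{eq:sides}
(\rho_r(f)\varphi)(x):=\varphi(x_{(0)})\,f(S(x_{(1)})),\qquad
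(\rho_l(f)\varphi)(x):=\varphi(x_{(0)})\,f(x_{(-1)})
\end{equation}
for $x\in K_h$. By \eqref{eq:reverse} and $S^2=\id$, the other half-edge of
$e$ assigns the same action to each side.

\begin{lemma}\label{lem:obvious}\
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item The operators $L$ and $R$ of one half-edge commute with those of any
other half-edge.
\item The actions $\rho_c$ and $\rho_{c'}$ of two different letters commute.
\item For $k\in K_h$, the operator $L_k$ commutes with $\rho_c$ if
$c\notin\{s_l,s_r\}$, and $R_k$ commutes with $\rho_c$ if $c\notin\{l,r\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only operators on the same tensor factor need to be considered. On $Z_v$ the
claims are defining relations of $C_v$. On $K_e^*$ they say that left and
right multiplication on $K_e$ commute, and that the left and right coactions
commute.
\end{proof}

\begin{definition}\label{def:operators}
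For a half-edge $h$, let $A_h:=L_{q^1}R_{q^2}$, where $q$ is the symmetric
separability idempotent of $K_h$. The \emph{vertex operators} and
\emph{plaquette operators} are
\[
A_v:=\prod_{h\text{ at }v}A_h,\qquad
B_p:=\rho_{c_1}(\lambda_{(1)})\cdots\rho_{c_m}(\lambda_{(m)}),
\]
where $c_1\cdots c_m$ is the word of $p$ and $\lambda\in H_p^*$ is the Haar
integral.
\end{definition}

Let $U_c\in\EE\ot H_c$ be the element with $(\id\ot f)(U_c)=\rho_c(f)$ for
all $f\in H_c^*$. Then
\begin{equation}\label{eq:holonomy}
B_p=(\id\ot\lambda)(U_{c_1}\cdots U_{c_m}).
\end{equation}
Since $\lambda$ is a trace and the $\rho_{c_i}$ commute, this expression is
the same whichever letter we use to start the cyclic word.

\begin{remark}
These are the operators of \cite[Definitions~22 and~24]{koppen}. There a
half-edge has the sign $\sigma=+1$ if it is outgoing and $\sigma=-1$ if it is
incoming, and one writes $a^{\langle+1\rangle}=a$ and
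$a^{\langle-1\rangle}=S(a)$. In terms of the coaction of $K_e$, that of $K_h$
reads
$k_{(-\sigma)}^{\langle\sigma\rangle}\ot k_{(0)}\ot
k_{(\sigma)}^{\langle\sigma\rangle}$,
which turns \eqref{eq:straightening} into Koppen's straightening formula. His
vertex operator applies the symmetric separability idempotent of
$\bigotimes_hK_h$ through $L$ and $R$. By uniqueness, that idempotent is the
tensor product of those of the $K_h$, and the result is $A_v$.

For his plaquette operator, take $c_1$ to be a site. It receives
$\rho_{c_1}(\lambda_{(1)})$. The other letters receive the iterated coproduct
of $S(\lambda_{(2)})$ in the clockwise order $c_m,\dots,c_2$, through the
right actions $\rho_c\circ S$. (To compare with \eqref{eq:sides}, note that
his sign for the side $r$ is $\sigma$ and that for $l$ is $-\sigma$.) Since
$S$ reverses coproducts and $S^2=\id$, the result is $B_p$. If $p$ has
several corners at one vertex, it is understood that each acts through its
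own copy of $H_p^*$ in $C_v$.
\end{remark}

\subsection{Towards commutativity: Image and kernel of a half-edge projector}
\label{subsec:criterion}

An operator commutes with a projector exactly when it preserves the image and
the kernel. For $A_h$, both conditions can be tested with the differences
\[
D_k:=L_k-R_k\qquad(k\in K_h).
\]

\begin{lemma}\label{lem:criterion}
The operator $A_h$ is idempotent, and $D_kA_h=0=A_hD_k$ for all $k\in K_h$.
If $H$ is an algebra and $W\in\EE\ot H$ satisfies
\[
D_kWA_h=0=A_hWD_k\qquad\text{for all }k\in K_h,
\]
then $W$ commutes with $A_h$.
\end{lemma}

\begin{proof}
The three parts of \eqref{eq:q} give, in order,
\[
L_kA_h=R_kA_h,\qquad A_hL_k=A_hR_k,\qquad
1-A_h=L_{q^1}D_{q^2}=D_{q^2}L_{q^1}.
\]
In particular $(1-A_h)A_h=L_{q^1}D_{q^2}A_h=0$. In the same way, the
hypothesis on $W$ gives $(1-A_h)WA_h=0=A_hW(1-A_h)$, that is,
$WA_h=A_hWA_h=A_hW$.
\end{proof}

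\subsection{Commutation of vertex and plaquette operators}
\label{subsec:commute}

We now apply this test to the part of the product in \eqref{eq:holonomy} that
touches $h$. Moving $R_k$ past a side and moving $L_k$ past the adjacent site
both leave the same element of the Hopf algebra in the gap between the two
letters. This allows us to move $D_k$ past the pair.

\begin{proposition}\label{prop:corner}
Let $h$ be a half-edge. If $s_l\neq s_r$, then $A_h$ commutes with
$U_rU_{s_r}$ and with $U_{s_l}U_l$. If $s_l=s_r=s$, then $A_h$ commutes with
$U_rU_sU_l$.
\end{proposition}

\begin{proof}
Each of the three products has the form $W=XU_sY$ with $s\in\{s_l,s_r\}$.
Here $X=U_r$ if $s=s_r$ and $X=1$ otherwise, and $Y=U_l$ if $s=s_l$ and $Y=1$
otherwise. In the notation \eqref{eq:facing} we have, for $k\in K_h$,
\[
L_kU_s=S(k_{[1]})\,U_s\,k_{[-1]}\,L_{k_{[0]}},\qquad
R_kX=X\,S(k_{[1]})\,R_{k_{[0]}},\qquad
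R_kY=k_{[-1]}\,Y\,R_{k_{[0]}}.
\]
The first equation is the defining relation \eqref{eq:straightening}. For
$X=U_r$ and $Y=U_l$, the other two follow by replacing $x$ with $kx$ in
\eqref{eq:sides}, which yields
$\varphi(k_{(0)}x_{(0)})f(S(x_{(1)})S(k_{(1)}))$ and
$\varphi(k_{(0)}x_{(0)})f(k_{(-1)}x_{(-1)})$. In the remaining cases the
coaction involved is trivial and they read $R_k=R_k$.

Put $W(a,b):=X\,a\,U_s\,b\,Y$ for $a,b\in H_s$. Since $L_k$ commutes with $X$
and $Y$, and $R_k$ commutes with $U_s$, we obtain
\begin{equation}\label{eq:move}
\begin{aligned}
L_k\,W(a,b)&=W\bigl(a\,S(k_{[1]}),\,k_{[-1]}\,b\bigr)\,L_{k_{[0]}},\\
R_k\,W(a,b)&=W\bigl(S(k_{[1]})\,a,\,b\,k_{[-1]}\bigr)\,R_{k_{[0]}}.
\end{aligned}
\end{equation}
Setting $a=b=1$ and subtracting gives
\begin{equation}\label{eq:image}
D_k\,W=W\bigl(S(k_{[1]}),k_{[-1]}\bigr)\,D_{k_{[0]}}.
\end{equation}
If we substitute $k_{[1]}\ot k_{[0]}\ot S(k_{[-1]})$ for $a\ot k\ot b$
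instead, then by \eqref{eq:antipode} the right-hand sides of \eqref{eq:move}
become
\begin{align*}
W\bigl(k_{[2]}S(k_{[1]}),\,k_{[-1]}S(k_{[-2]})\bigr)L_{k_{[0]}}&=WL_k,\\
W\bigl(S(k_{[1]})k_{[2]},\,S(k_{[-2]})k_{[-1]}\bigr)R_{k_{[0]}}&=WR_k,
\end{align*}
and subtracting gives
\begin{equation}\label{eq:kernel}
W\,D_k=D_{k_{[0]}}\,W\bigl(k_{[1]},S(k_{[-1]})\bigr).
\end{equation}
As $A_h$ annihilates every $D_k$ from both sides, \eqref{eq:image} and
\eqref{eq:kernel} show that $D_kWA_h=0=A_hWD_k$. Now
Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{theorem}\label{thm:main}
For every labeled cell decomposition of a compact oriented surface, regular
or not, the vertex operators $A_v$ and the plaquette operators $B_p$ are
pairwise commuting idempotents on $\HH$.
\end{theorem}

\begin{proof}
The $A_h$ are commuting idempotents by Lemmas~\ref{lem:obvious}(a)
and~\ref{lem:criterion}, and hence so are the $A_v$. Different plaquettes
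have no letter in common, so the $B_p$ commute by Lemma~\ref{lem:obvious}(b).
By the same lemma, $f\mapsto\rho_{c_1}(f_{(1)})\cdots\rho_{c_m}(f_{(m)})$ is
an algebra map, so $\lambda^2=\lambda$ gives $B_p^2=B_p$.

It remains to show that each $A_h$ commutes with each $B_p$. The letters
$r,s_r,s_l,l$ at $h$ form two disjoint blocks of consecutive letters,
$r\,s_r$ and $s_l\,l$, or a single block $r\,s\,l$ if $s_l=s_r=s$. If the
word of $p$ contains such a block, start the word at the first letter of that
block. Then no block is cut. The product $U_{c_1}\cdots U_{c_m}$ therefore
consists of whole blocks, which commute with $A_h$ by
Proposition~\ref{prop:corner}, and of other factors $U_c$, which commute with
$A_h$ by Lemma~\ref{lem:obvious}(c). Applying $\id\ot\lambda$ and using
\eqref{eq:holonomy}, we get $A_hB_p=B_pA_h$.
\end{proof}

It follows that the Hamiltonian $\sum_v(1-A_v)+\sum_p(1-B_p)$ of
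\cite{koppen} is diagonalizable for every cell decomposition, and that its
kernel, the ground-state space, is the intersection of the images of all
$A_v$ and $B_p$.

\begin{remark}
The proof shows that $\sum_h(1-A_h)+\sum_p(1-B_p)$ is also a sum of commuting
projectors. It has the same ground states, and each of its terms $1-A_h$
involves only two tensor factors of $\HH$, whatever the valence of the
vertex.
\end{remark}

\begin{thebibliography}{99}

\bibitem{aguiar} M.~Aguiar, \emph{A note on strongly separable algebras},
Bol.\ Acad.\ Nac.\ Cienc.\ (C\'ordoba) 65 (2000), 51--60.

\bibitem{ags} A.~Yu.~Alekseev, H.~Grosse and V.~Schomerus,
\emph{Combinatorial quantization of the Hamiltonian Chern--Simons theory I},
Commun.\ Math.\ Phys.\ 172 (1995), 317--358.

\bibitem{bmca} O.~Buerschaper, J.~M.~Mombelli, M.~Christandl and M.~Aguado,
\emph{A hierarchy of topological tensor network states},
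J.\ Math.\ Phys.\ 54 (2013), 012201.

\bibitem{hattori} A.~Hattori, \emph{On strongly separable algebras},
Osaka J.\ Math.\ 2 (1965), 369--372.

\bibitem{inamura} K.~Inamura, \emph{On lattice models of gapped phases with
fusion category symmetries}, arXiv:2110.12882.

\bibitem{jkt} Z.~Jia, D.~Kaszlikowski and S.~Tan, \emph{Boundary and domain
wall theories of 2d generalized quantum double model}, arXiv:2207.03970.

\bibitem{jtkc} Z.~Jia, S.~Tan, D.~Kaszlikowski and L.~Chang, \emph{On weak
Hopf symmetry and weak Hopf quantum double model}, arXiv:2302.08131.

\bibitem{kanzaki} T.~Kanzaki, \emph{Special type of separable algebra over a
commutative ring}, Proc.\ Japan Acad.\ 40 (1964), 781--786.

\bibitem{kitaev} A.~Yu.~Kitaev, \emph{Fault-tolerant quantum computation by
anyons}, Ann.\ Phys.\ 303 (2003), 2--30.

\bibitem{koppen} V.~Koppen, \emph{Defects in Kitaev models and bicomodule
algebras}, arXiv:2001.10578.

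\bibitem{thesis} V.~Koppen, \emph{Hopf-algebraic structures inspired by
Kitaev models}, Ph.D.\ thesis, Universit\"at Hamburg, 2020.

\bibitem{lr1} R.~G.~Larson and D.~E.~Radford, \emph{Finite dimensional
cosemisimple Hopf algebras in characteristic $0$ are semisimple},
J.\ Algebra 117 (1988), 267--289.

\bibitem{lr2} R.~G.~Larson and D.~E.~Radford, \emph{Semisimple cosemisimple
Hopf algebras}, Amer.\ J.\ Math.\ 110 (1988), 187--195.

\bibitem{meusburger} C.~Meusburger, \emph{Kitaev lattice models as a Hopf
algebra gauge theory}, Commun.\ Math.\ Phys.\ 353 (2017), 413--468,
arXiv:1607.01144.

\bibitem{voss} T.~Vo{\ss}, \emph{Defects and excitations in the Kitaev
model}, arXiv:2205.15208.

\end{thebibliography}

\end{document}
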